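# A short proof of the two-spectra theorem for mass perturbations of Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Rio, Kudryavtsev and Silva characterized the pairs of sequences that are the spectra of a semi-infinite Jacobi operator before and after its first mass is changed. We prove their theorem using only the spectral theorem and elementary analysis. Each direction reduces to an identity between rational functions, and a sum whose terms all have the same sign justifies the passage to the limit.

## 1. The theorem

Let $(e_n)_{n\ge1}$ be the standard basis of $\ell^2(\mathbb N)$. Given $q_n\in\mathbb R$ and $b_n>0$ for $n\ge1$, let $J$ be the closure of the operator defined on finite sequences by
$$Je_n=b_{n-1}e_{n-1}+q_ne_n+b_ne_{n+1}\qquad(b_0=0).$$
A *Jacobi operator* is any self-adjoint extension $A$ of such a $J$. In [1] it is written $J^{(g)}$. Knowing $A$ means knowing $J$ and, when $J\ne J^*$, the extension parameter $g$.

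For $\theta>0$ put
$$A_\theta=DAD,\qquad D=\operatorname{diag}(\theta,1,1,\dots).$$
Both $D$ and $D^{-1}$ preserve the domain of $A$, because it contains $e_1$. Passing to $A_\theta$ replaces $q_1,b_1$ by $\theta^2q_1,\theta b_1$, so $A_\theta$ is the operator $J^{(g)}(\theta)$ of [1]. In a mass-spring chain, this divides the first mass by $\theta^2$.

Throughout, $\Lambda$ and $M$ are infinite subsets of $\mathbb R\setminus\{0\}$ with no accumulation point in $\mathbb R$. They need not be semibounded.

**Theorem 1** ([1, Theorem 5.1]). *There is exactly one pair $(A,\theta)$ with $\sigma(A)=\Lambda$ and $\sigma(A_\theta)=M$ if and only if the following four conditions hold.*

**(a)** *There are enumerations $\Lambda=\{\lambda_k\}_{k\ge1}$, $M=\{\mu_k\}_{k\ge1}$ such that the closed intervals with endpoints $\lambda_k,\mu_k$ are pairwise disjoint and avoid $0$, and the numbers $|\mu_k|-|\lambda_k|$ are all positive or all negative.*

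**(b)** $\sum_k|\mu_k-\lambda_k|<\infty$.

*Given* (a) *and* (b)*, define*
$$\kappa=\prod_k\frac{\mu_k}{\lambda_k},\qquad r_n=\frac{\mu_n-\lambda_n}{\lambda_n}\prod_{k\ne n}\frac{\mu_k-\lambda_n}{\lambda_k-\lambda_n},\qquad \tau_n=\frac{r_n}{\kappa-1}.$$

**(c)** $\sum_k\lambda_k^{2m}\tau_k$ *converges for $m=0,1,2,\dots$.*

**(d)** *If $\beta_k\in\mathbb C$, $\sum_k|\beta_k|^2\tau_k$ converges, and $\sum_k\beta_k\lambda_k^m\tau_k=0$ for $m=0,1,2,\dots$, then all $\beta_k$ vanish.*

Condition (a) is the interlacing condition of [1]. Reading outward from $0$, the points come in pairs, in the order $\lambda,\mu,\lambda,\mu,\dots$ on both half-lines or in the order $\mu,\lambda,\mu,\lambda,\dots$ on both. A half-line may carry finitely many pairs, or none. In particular, the two sets determine the pairing.

Since $\mu_k-\lambda_k$ has constant sign on each half-line, (b) is equivalent to the convergence of the two-sided series $\sum(\mu_k-\lambda_k)$ required in [1].

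## 2. Earlier work and what is new

The finite-dimensional problem was solved by Ram [4]; see also del Rio and Kudryavtsev [5]. Conditions of the form (a)–(d) were given for additive rank-one perturbations by Silva and Weder [6]. Theorem 1 is due to del Rio, Kudryavtsev and Silva [1]. Their sequel [2] also changes the first spring, and reuses the trace formula and product argument of [1]. Interior perturbations are treated in [3], again through the theory of Herglotz functions. I know of no proof of Theorem 1 by another method.

**What is new is the proof.** The table compares its four main steps with those of [1].

| Step | In [1] | Here |
|---|---|---|
| Interlacing | Riccati equation, the spectrum of a third operator, and a count of crossings | $xF(x)$ or $F(x)/x$ is monotone |
| Condition (b) | Analytic perturbation theory, a formula for $d\lambda_k/d\theta$, Dini's theorem, and integration in $\theta$ | The finite identity (4) |
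| Product formula | Krein's product theorem [7, Ch. VII, Thm. 1] for two Weyl functions, and asymptotics to fix a constant | The same identity (4) |
| Partial fractions | Chebotarev's theorem [7, Ch. VII, Thm. 2] | The finite identity (5) |

The main idea is to use the trace identity for the *squares* of the eigenvalues. The differences $\mu_k-\lambda_k$ have opposite signs on the two half-lines, but the differences $\mu_k^2-\lambda_k^2$ all have one sign. They also carry an extra factor of size at least $|\lambda_k|$, which makes the tails uniformly small. One identity therefore gives both (b) and the product formula.

The proof also shows that Theorem 1 remains true if (b) is replaced by the weaker condition $\sum|\mu_k/\lambda_k-1|<\infty$, or by the stronger condition $\sum|\lambda_k||\mu_k-\lambda_k|<\infty$.

Several ingredients are known. Lemma 1 is classical [8, 9]. The function $F$ is the function $\mathfrak m$ of [1], derived here as the secular function of a rank-one perturbation, as in [10]. Reading a sum of root displacements from the coefficients of a rational function goes back to Boole; see [11]. Taking limits of finite partial fraction expansions is also standard; compare the abstract Borg theorem in [12]. The proof of Theorem 1 below assumes no result from these sources.

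## 3. Reduction to a scalar equation

Let $\rho$ be the spectral measure of $A$ at the vector $e_1$.

**Lemma 1.** *The map $A\mapsto\rho$ is a bijection from Jacobi operators onto the probability measures on $\mathbb R$ with infinite support and finite moments for which the polynomials are dense in $L^2(\rho)$. A unitary map identifies $A$ with multiplication by $t$ in $L^2(\rho)$, and $e_1$ with the function $1$. In particular, $\sigma(A)=\operatorname{supp}\rho$.*

*Proof.* By induction, $e_{n+1}=p_n(A)e_1$ for a real polynomial $p_n$ of degree $n$ with positive leading coefficient. Hence the isometry $f\mapsto f(A)e_1$ from $L^2(\rho)$ to $\ell^2$ is onto, and $(p_n)$ is an orthonormal basis of $L^2(\rho)$. This basis is the Gram–Schmidt orthonormalization of $1,t,t^2,\dots$. So $\rho$ determines the unitary map, and with it the operator $A$ and its domain.

Conversely, for a measure as stated, Gram–Schmidt gives an orthonormal basis $(p_n)$ with $p_0=1$. Comparing degrees and leading coefficients shows that $\int tp_mp_n\,d\rho$ is zero for $|m-n|>1$ and positive for $|m-n|=1$. In this basis, multiplication by $t$ is a Jacobi operator with spectral measure $\rho$. ∎

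Enumerate $\Lambda=\{\lambda_k\}$ in any order, so that $|\lambda_k|\to\infty$. Call a summable real sequence $(a_k)$ *admissible* if its terms are all positive or all negative and $1+\sum a_k>0$. For such a sequence put
$$F(z)=1+\sum_k\frac{a_k\lambda_k}{\lambda_k-z}=F(0)+z\sum_k\frac{a_k}{\lambda_k-z}.\tag{1}$$
The series converge locally uniformly off $\Lambda$, each $\lambda_k$ is a simple pole, and $F(0)>0$.

**Lemma 2.** *Suppose $\sigma(A)\setminus\{0\}=\Lambda$ and $\theta\ne1$. Then $a_k=(\theta^2-1)\rho(\{\lambda_k\})$ is admissible, and $\sigma(A_\theta)\setminus\{0\}$ is the set of real zeros of $F$. Moreover, $0\in\sigma(A_\theta)$ if and only if $0\in\sigma(A)$.*

*Proof.* Put $c=\theta^2-1$. Admissibility holds because $c\ne0$, $c>-1$ and $\rho(\Lambda)\le1$. The operator $A$ has compact resolvent, hence so does its bounded perturbation $A_\theta$. Both spectra therefore consist of eigenvalues. The assertion about $0$ follows from $\ker A_\theta=D^{-1}\ker A$.

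The operator $A_\theta$ is similar to $D^{-1}A_\theta D=AD^2$, and $D^2=I+c\langle e_1,\cdot\rangle e_1$. In $L^2(\rho)$, the equation $AD^2f=xf$ reads
$$(t-x)f(t)=-c\,s\,t\quad\text{for all }t\in\sigma(A),\qquad s=\int f\,d\rho.\tag{2}$$
Let $x\ne0$ be real, and let $f\ne0$ solve (2). If $s=0$, then $f$ is supported at the single point $x$ and has integral zero, which is impossible. So $s\ne0$. Then (2) cannot hold at $t=x$, so $x\notin\sigma(A)$. Dividing (2) by $t-x$ and integrating gives $F(x)=0$.

Conversely, if $x$ is a real zero of $F$, then $x\notin\Lambda\cup\{0\}$. The function $f(t)=-ct/(t-x)$ is bounded on $\sigma(A)$, so it lies in the domain of $A$. It solves (2) with $s=1$. ∎

## 4. Sums and products

No operators appear in this section. The first lemma also applies when $\Lambda$ and $(a_k)$ are finite.

**Lemma 3 (interlacing).** *Let $(a_k)$ be admissible. Let $I_k$ be the component of $\mathbb R\setminus(\Lambda\cup\{0\})$ that adjoins $\lambda_k$ on the side away from $0$ if $a_k>0$, and on the side toward $0$ if $a_k<0$. Then $F$ has exactly one zero $\mu_k$ in each $I_k$, changes sign there, and has no other real zeros. In particular,* (a) *holds.*

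*Proof.* If the $a_k$ are positive, every term of
$$xF(x)=x+\sum_k a_k\Big(\frac{\lambda_k^2}{\lambda_k-x}-\lambda_k\Big)$$
is strictly increasing on each component of $\mathbb R\setminus\Lambda$. Because of the poles and the term $x$, the function runs from $-\infty$ to $+\infty$ on each component. On the component containing $0$, its zero is $x=0$, which is not a zero of $F$. The other components are the $I_k$.

If the $a_k$ are negative, every term of
$$\frac{F(x)}x=\frac{F(0)}x+\sum_k\frac{a_k}{\lambda_k-x}$$
is strictly decreasing on each component of $\mathbb R\setminus(\Lambda\cup\{0\})$. The bounded components are the $I_k$, and on each of them the function runs from $+\infty$ to $-\infty$. On an unbounded component every term has the sign of $x$, so there is no zero. ∎

We use two elementary facts about $\ell^1$.

**(E1)** Suppose $\sum_k|x_{k,N}|\le C$ for all $N$, and $x_{k,N}\to x_k$ for each $k$. Then $\sum_k|x_k|\le C$, and $(h_kx_{k,N})_k\to(h_kx_k)_k$ in $\ell^1$ for every sequence $h_k\to0$. Indeed, the indices $k>K$ contribute at most $2C\sup_{k>K}|h_k|$ to the distance.

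**(E2)** The product $\prod_k(1+u_k)$ depends continuously on $u\in\ell^1$, and vanishes only if a factor vanishes. For continuity, telescoping shows that the products for $u$ and $v$ differ by at most $\|u-v\|_1e^{\|u\|_1+\|v\|_1}$.

Under (a) and (b), define
$$R(z)=\prod_k\frac{\mu_k-z}{\lambda_k-z}=\prod_k\Big(1+\frac{\mu_k-\lambda_k}{\lambda_k-z}\Big),\qquad z\notin\Lambda.$$
Its zeros are exactly the $\mu_k$, and $R(0)=\kappa>0$.

**Lemma 4 (from sum to product).** *Let $(a_k)$ be admissible, with $\sum|a_k|\lambda_k^2<\infty$. Then the real zeros $\mu_k$ of $F$ satisfy* (a) *and* (b)*. Moreover, $F=R$ and $a_n=r_n$ for all $n$.*

*Proof.* Lemma 3 gives (a). The finite sequence $a_1,\dots,a_N$ is also admissible. Its function $F_N$ has $N$ simple poles, equals $1$ at infinity, and has $N$ zeros $\mu_{k,N}$ given by Lemma 3. Hence
$$F_N(z)=1+\sum_{k\le N}\frac{a_k\lambda_k}{\lambda_k-z}=\prod_{k\le N}\frac{\mu_{k,N}-z}{\lambda_k-z}.\tag{3}$$

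Fix $k$. For small $\varepsilon>0$, the function $F$ has opposite signs at the points $\mu_k\pm\varepsilon\in I_k$, and so does $F_N$ for large $N$. The zero of $F_N$ between these points is $\mu_{k,N}$, since deleting poles can only enlarge $I_k$. Thus $\mu_{k,N}\to\mu_k$.

Put $S_j=\sum_{k\le N}a_k\lambda_k^j$, so that $F_N(z)=1-S_1z^{-1}-S_2z^{-2}+O(z^{-3})$ at infinity. Comparing the coefficients of $z^{-2}$ in
$$F_N(z)F_N(-z)=\prod_{k\le N}\frac{z^2-\mu_{k,N}^2}{z^2-\lambda_k^2}$$
gives
$$\sum_{k\le N}\big(\mu_{k,N}^2-\lambda_k^2\big)=2S_2+S_1^2.\tag{4}$$
The right side is bounded in $N$, because $\sum|a_k|(1+\lambda_k^2)<\infty$. By Lemma 3, the terms on the left all have one sign, and $\mu_{k,N}$ has the sign of $\lambda_k$. Therefore
$$\sum_{k\le N}|\lambda_k|\,|\mu_{k,N}-\lambda_k|\le\sum_{k\le N}|\mu_{k,N}^2-\lambda_k^2|\le C.$$

Set $\mu_{k,N}=\lambda_k$ for $k>N$, and apply (E1) with $x_{k,N}=\lambda_k(\mu_{k,N}-\lambda_k)$ and $h_k=1/\lambda_k$. We get $\sum|\lambda_k||\mu_k-\lambda_k|\le C$, which implies (b). We also get $(\mu_{k,N}-\lambda_k)_k\to(\mu_k-\lambda_k)_k$ in $\ell^1$.

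By (E2), letting $N\to\infty$ in (3) gives $F=R$. Multiplying by $\lambda_n-z$ and letting $z\to\lambda_n$ gives $a_n=r_n$. ∎

**Lemma 5 (from product to sum).** *Assume* (a) *and* (b)*. Then $(r_k)$ is admissible, $\sum r_k=\kappa-1$, and the function* (1) *with $a_k=r_k$ equals $R$.*

*Proof.* Let $R_N$ and $r_{n,N}$, for $n\le N$, be defined like $R$ and $r_n$, with the products restricted to $k\le N$. Set $r_{n,N}=0$ for $n>N$. Partial fractions give
$$R_N(z)=1+\sum_n\frac{r_{n,N}\lambda_n}{\lambda_n-z}=R_N(0)+z\sum_n\frac{r_{n,N}}{\lambda_n-z}.\tag{5}$$
By (a), each factor $(\mu_k-\lambda_n)/(\lambda_k-\lambda_n)$ with $k\ne n$ is positive. So all $r_n$, and all $r_{n,N}$ with $n\le N$, have the common sign of the numbers $\mu_n/\lambda_n-1$. It follows that $\sum_n|r_{n,N}|=|R_N(0)-1|$, which is bounded in $N$.

By (E1) with $h_n=1/(\lambda_n-z)$, the sequence $(r_n)$ is summable and
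$$R(z)=\kappa+z\sum_n\frac{r_n}{\lambda_n-z}=\Big(\kappa-\sum_nr_n\Big)+\sum_n\frac{r_n\lambda_n}{\lambda_n-z}.$$
Put $z=iy$ and let $y\to\infty$. Since $|\lambda_n-iy|\ge|\lambda_n|$, dominated convergence shows that the last sum tends to $0$, and so does $\sum_n|\mu_n-\lambda_n|/|\lambda_n-iy|$. By (E2), $R(iy)\to1$. Hence $\kappa-\sum r_n=1$. As $\kappa>0$, all the assertions follow. ∎

This last proof uses (b) only through the weaker condition $\sum|\mu_k/\lambda_k-1|<\infty$.

## 5. Proof of Theorem 1

When the $\tau_k$ are positive, (c) and (d) say exactly that the measure $\sum\tau_k\delta_{\lambda_k}$ has finite moments and that the polynomials are dense in its $L^2$ space.

**Necessity.** If $(A,1)$ is a solution, it is not the only one: double one atom of $\rho$, renormalize, and apply Lemma 1. So a unique solution has $\theta\ne1$.

Let $(A,\theta)$ be any solution with $\theta\ne1$, and put $a_k=(\theta^2-1)\rho(\{\lambda_k\})$. By Lemma 2, $M$ is the set of real zeros of $F$. Since $\rho$ has a finite second moment, Lemma 4 gives (a), (b), and
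$$\theta^2=F(0)=R(0)=\kappa,\qquad \rho(\{\lambda_n\})=\frac{r_n}{\kappa-1}=\tau_n.\tag{6}$$
Lemma 1 now gives (c) and (d).

**Sufficiency.** Assume (a)–(d). By Lemma 5, the $\tau_k$ are positive and sum to $1$. By Lemma 1, $\sum\tau_k\delta_{\lambda_k}$ is the spectral measure of a Jacobi operator $A$, and $\sigma(A)=\Lambda$. Put $\theta=\sqrt\kappa\ne1$. Then $(\theta^2-1)\tau_k=r_k$, so Lemmas 2 and 5 show that $\sigma(A_\theta)$ is the zero set of $R$, which is $M$.

Finally, (a) implies $\Lambda\ne M$, so every solution has $\theta\ne1$ and satisfies (6). These formulas determine $\theta$ and $\rho$, and $\rho$ determines $A$. ∎

The same argument proves the two variants of (b) stated in Section 2. Formula (6) also proves the reconstruction theorem [1, Theorem 4.1].

## 6. The companion results

The other characterizations in [1] follow from the same lemmas.

**Theorem 2** ([1, Theorem 5.2]). *Fix a positive $\theta\ne1$. There is a Jacobi operator $A$ with $\sigma(A)=\Lambda\cup\{0\}$ and $\sigma(A_\theta)=M\cup\{0\}$ if and only if* (a) *and* (b) *hold, $\kappa$ lies strictly between $1$ and $\theta^2$, and* (c) *and* (d) *hold over the indices $k\ge0$, where now*
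$$\lambda_0=0,\qquad \tau_0=\frac{\theta^2-\kappa}{\theta^2-1},\qquad \tau_n=\frac{r_n}{\theta^2-1}\quad(n\ge1).$$
*The operator is then unique.*

*Proof.* Given $A$, put $w=\rho(\{0\})\in(0,1)$. Lemmas 2 and 4 give (a), (b), $\rho(\{\lambda_n\})=\tau_n$ for $n\ge1$, and
$$\kappa=F(0)=w+(1-w)\theta^2.$$
So $\kappa$ lies strictly between $1$ and $\theta^2$, and $w=\tau_0$. Lemma 1 gives (c), (d) and uniqueness.

Conversely, Lemma 5 and the condition on $\kappa$ show that $\tau_0,\tau_1,\dots$ are positive and sum to $1$. Lemma 1 supplies $A$, and Lemmas 2 and 5 give $\sigma(A_\theta)=M\cup\{0\}$. ∎

For the last statement only, we quote the classical determinacy criteria, as [1] does. Let $\rho$ be a probability measure with infinite support and finite moments $s_m$, and let $J$ be the minimal operator defined by its orthonormal polynomials. The following are equivalent [8, 9]:

- $J=J^*$;
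- $\rho$ is determined by its moments;
- Hamburger's condition holds:

$$\lim_{n\to\infty}\frac{\det(s_{i+j})_{i,j=0}^n}{\det(s_{i+j})_{i,j=2}^n}=0.\tag{d$'$}$$

They imply that the polynomials are dense in $L^2(\rho)$.

**Corollary** ([1, Theorem 5.3]). *There is a pair $(A,\theta)$ with $\theta\ne1$, $A=J=J^*$, $\sigma(A)=\Lambda$ and $\sigma(A_\theta)=M$ if and only if* (a), (b), (c) *and* (d′) *hold, where $s_m=\sum_k\lambda_k^m\tau_k$ and the $\tau_k$ are those of Theorem 1. The pair is then unique.*

*Proof.* Under (a)–(c), Lemma 5 shows that $\sum\tau_k\delta_{\lambda_k}$ is a probability measure with infinite support and finite moments. By the quoted criteria, (d′) is then equivalent to (d) together with $J=J^*$. Apply Section 5. ∎
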